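\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Protruding corners in shock-free transonic potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a planar body with piecewise $C^{1,1}$ boundary and three or more protruding corners has no nonzero potential flow that is subsonic at infinity and free of shocks and vacuum. The flow may have supersonic regions of any size and shape, and centered waves at the corners. This removes the subsonic hypothesis from a theorem of Elling. For any number of corners, absence of shocks implies the Kutta condition. We also show that there are no nonzero subsonic flows around solid polyhedra in any dimension.
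\end{abstract}

\section{Introduction}

We study steady irrotational gas flow past a bounded solid with corners. A corner is \emph{protruding} if the fluid fills an angle of more than $180^\circ$ there. Elling \cite{E} proved that a piecewise analytic planar body with three or more protruding corners has no nonzero uniformly subsonic potential flow; see \cite{Epoly,Etwo} for polygons and for two corners. A subsonic stream cannot turn around such a corner. So a dividing streamline must be attached to each of them, and only two are available.

A supersonic stream can turn around a corner, through a Prandtl--Meyer fan, with bounded velocity and without losses. This possibility is named in \cite{E} as an alternative and is not treated there. The gas could accelerate to supersonic speed near each corner and then slow down again. If it could do so without a shock, the result would be an exact irrotational solution of the Euler equations, and corners would not force vorticity after all. For special smooth profiles, shock-free deceleration does occur \cite{BGK}.

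In this paper we show that it never occurs after a turn around a corner. In every flow that is subsonic at infinity, stays away from vacuum and has locally Lipschitz velocity, each protruding corner carries a dividing streamline. In particular bodies with three such corners have no nonzero flow of this kind. The sides need only have bounded curvature. We impose no smallness condition, no structure on the sonic set, and no condition at the corners beyond the bound on the speed.

Two classical results restrict shock-free transonic flow (see \cite{BersBook,Chen}). Nikolskii and Taganov \cite{NT} showed, for smooth flows with a regular sonic line, that the wall under a supersonic pocket contains no straight piece. Morawetz \cite{M56} showed that shock-free flow past a smooth profile is destroyed by certain arbitrarily small changes of the profile. Neither result decides whether a given body with strictly convex sides has such a flow. Transonic flow near a corner has been studied with similarity solutions \cite{VL}. The work on weak solutions \cite{M85,CSW,CGS} concerns existence, and does not determine whether shocks are present.

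Our argument goes back to an observation of Landau and Lifshitz \cite[\S121]{LL}. Their formal analysis shows that a jump in the velocity gradient which arrives at a sonic line is reflected either as a weak singularity or as a shock, depending on its sign. We find that the last characteristic of a fan always carries a singularity of the second kind, if the wall behind it has bounded curvature. We prove this without expanding the flow or inverting the hodograph map. Instead we test the equations with an approximate entropy, in the sense of \cite{M85}, built from an elliptic integral. The wall contributes a logarithmically divergent term, and every other term is bounded or has the same sign.

One step of the proof works in every dimension. It shows that there is no nonzero subsonic flow around a solid polyhedron, so the nonexistence for polygons is not a planar accident.

Section \ref{s:eq} collects the equations. Section \ref{s:set} defines the flows and counts dividing corners. Section \ref{s:sonic} treats flows that are at most sonic near a corner or edge. Section \ref{s:local} describes the supersonic region, and section \ref{s:refl} analyzes the reflection of a fan. The main Theorem \ref{t:main} and the result on polyhedra, Theorem \ref{t:poly}, are proved in section \ref{s:global}.

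\section{Equations}\label{s:eq}

The gas is polytropic with exponent $\gamma>1$. Let $v$ be the velocity and $q=|v|$. In suitable units Bernoulli's law gives the density and Mach number as
\[
\varrho=\Big(1-\frac{\gamma-1}2q^2\Big)^{1/(\gamma-1)},\qquad M=q\,\varrho^{-(\gamma-1)/2}.
\]
Vacuum occurs at $q_{\max}=\sqrt{2/(\gamma-1)}$. A state is \emph{subsonic}, \emph{sonic} or \emph{supersonic} if $q$ is less than, equal to or greater than $q_*=\sqrt{2/(\gamma+1)}$. Potential flow is the system
\begin{equation}\label{e:pot}
\operatorname{curl}v=0,\qquad \operatorname{div}m=0,\qquad m=m(v)=\varrho v .
\end{equation}
The matrix $Dm(v)$ is symmetric, with eigenvalues $\varrho$ and $\varrho(1-M^2)$. Averaging it over a segment gives, for $v\ne v'$ with $|v|,|v'|\le q_*$,
\begin{equation}\label{e:mono}
0<|m(v)-m(v')|^2\le (m(v)-m(v'))\cdot(v-v').
\end{equation}

In the plane we write $v=\nabla\phi=q(\cos\theta,\sin\theta)$ and $m=(\psi_y,-\psi_x)$. The stream function solves
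\begin{equation}\label{e:psi}
\operatorname{div}(\varrho^{-1}\nabla\psi)=0 .
\end{equation}
Where $v$ is Lipschitz and nonzero, $(\phi,\psi)$ are local coordinates. The words \emph{horizontal, vertical, left, right, up, down} always refer to the $(\phi,\psi)$-plane; thus verticals are equipotential lines. We use these coordinates along curves, with continuous branches of $\phi$ and $\theta$.

The form $dx+i\,dy=q^{-1}e^{i\theta}(d\phi+i\varrho^{-1}d\psi)$ is closed. This gives Chaplygin's equations
\begin{equation}\label{e:chap}
\theta_\phi=\sigma_\psi,\qquad \theta_\psi=K(\sigma)\sigma_\phi,
\qquad\text{where}\quad \sigma=\int_{q_*}^q\frac{\varrho\,dq}{q},\quad K=\frac{M^2-1}{\varrho^2}.
\end{equation}
Here $K(0)=0$ and $K'(\sigma)=(\gamma+1)M^4\varrho^{-3}>0$. For supersonic states put
\[
\beta=\sqrt K,\qquad W=\int_0^\sigma\beta\,d\sigma,\qquad r=\theta-W,\qquad s=\theta+W ,
\]
and let $W=0$ for all other states. In the supersonic region \eqref{e:chap} becomes
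\begin{equation}\label{e:riem}
r_\psi+\beta r_\phi=0,\qquad s_\psi-\beta s_\phi=0 .
\end{equation}
So $r$ is constant on the \emph{$r$-characteristics} $d\phi/d\psi=\beta$, and $s$ is constant on the \emph{$s$-characteristics} $d\phi/d\psi=-\beta$. From $W_\psi-\beta W_\phi=\beta r_\phi$ and $d\beta/dW=K'/(2\beta^2)$ we obtain
\begin{equation}\label{e:width}
\partial_\psi\beta^{-1/2}+\partial_\phi\beta^{1/2}=-\tfrac14K'\beta^{-5/2}r_\phi .
\end{equation}

Mirror reflection of a flow changes the signs of $\psi$ and $\theta$. Combined with reversal of $v$, it changes the signs of $\phi$ and $\theta$ instead. Both symmetries exchange $r$ with $-s$.

\section{Regularity and dividing corners}\label{s:set}

\begin{definition}\label{d:set}
The \emph{body} is a compact connected subset of $\R^2$ with connected complement $\Omega$. Its boundary is a finite union of simple arcs, of class $C^{1,1}$ up to their endpoints and disjoint except for these. An arc may have fluid on both sides. The endpoints are the \emph{corners}. Near a corner $\Omega$ consists of finitely many sectors. The corner is \emph{protruding} if one sector has opening angle in $(\pi,2\pi]$; ``near the corner'' then refers to that sector.

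A \emph{shock-free flow} is a solution of \eqref{e:pot} in $\Omega$ such that
\begin{enumerate}
\item $v$ is locally Lipschitz in the open set $\Omega$;
\item $v$ extends continuously to each fluid side of the open arcs, and is tangent to them;
\item $\sup q<q_{\max}$;
\item $v$ has a subsonic limit $v_\infty$ at infinity.
\end{enumerate}
\end{definition}

The velocity may be discontinuous at the corners, and the circulation is arbitrary. The compressible flows of \cite{E} belong to this class.

The function $\psi$ is constant along the boundary, hence single-valued, and we normalize $\psi=0$ on $\partial\Omega$. By condition 3, equation \eqref{e:psi} is uniformly elliptic as a linear equation for $\psi$, even where the flow is supersonic. By condition 4, the set $\{q\ge q_*\}$ is bounded, so $\psi$ is bounded on it. In the rest of sections \ref{s:set}--\ref{s:refl}, shock-free flows are assumed not to vanish identically.

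We call a protruding corner \emph{dividing} if $\psi$ takes both signs arbitrarily close to it. The next proof uses the sets $\{\psi>0\}$ and $\{\psi<0\}$, as in \cite{Epoly}.

\begin{proposition}\label{p:div}
A shock-free flow has at most two dividing corners. If a protruding corner $P$ is not dividing, then after a reflection, and with $\phi(P)=0$, the map $(\phi,\psi)$ is a homeomorphism from a neighbourhood of $P$ in the closed sector onto a rectangle $[-d,d]\times[0,d]$. The two walls correspond to the two halves of the bottom edge.
\end{proposition}

\begin{proof}
Let $F$ map the exterior of the unit disk conformally onto $\Omega$, fixing infinity. It extends continuously to the circle, and the sector at $P$ corresponds to one point $p$ of the circle \cite[Chapter 2]{Pom}.

The map $\phi+i\psi$ is nonconstant and quasiregular, with dilatation at most $\sup\varrho^{-1}$. Near $p$, the map $(\phi+i\psi)\circ F$ is continuous up to the circle and real on it, so it extends by reflection. By Sto\"\i low factorization \cite[\S5.5]{AIM}, it is near $p$ the $k$-th power of a homeomorphism, for some $k\ge1$. Thus $\{\psi=0\}$ cuts the fluid side into $k$ topological sectors, on which the sign of $\psi$ alternates. If $P$ is not dividing, then $k=1$, which gives the second claim. If $P$ is dividing, then $p$ is the endpoint of an arc in $\{\psi>0\}$ and of an arc in $\{\psi<0\}$.

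By the maximum principle all components of these two sets are unbounded. Suppose $v_\infty\neq0$. After a rotation, $\psi_y$ has a positive lower bound outside a large square. So each set has only one unbounded component, and both are connected. Three dividing corners would give three points of the circle that are joined through the unit disk, through $\{\psi>0\}$, and through $\{\psi<0\}$. This would embed the graph $K_{3,3}$ in the plane, which is impossible.

If $v_\infty=0$, then $\psi=a\log|x|+b+o(1)$ at infinity (\cite{FG}; see \cite[Proposition 2]{E}). By the maximum principle $\psi$ has one sign in $\Omega$, and no corner is dividing.
\end{proof}

\section{Subsonic and sonic flow at corners and edges}\label{s:sonic}

Call a domain $\Omega\subset\R^n$ \emph{piecewise flat} if there is a finite union $E$ of affine subspaces of dimension at most $n-2$ such that, near each point of $\partial\Omega\setminus E$, the boundary is a hyperplane. A \emph{subsonic-sonic flow} in $\Omega$ is a distributional solution of \eqref{e:pot} with $q\le q_*$ that satisfies $m\cdot n=0$ weakly on each fluid side of $\partial\Omega\setminus E$.

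The following inequality is a nonlinear relative of the identity $\int|\nabla v|^2=\int|\operatorname{div}v|^2+|\operatorname{curl}v|^2$ for tangential $H^1$ fields on polyhedra \cite{CD}.

\begin{proposition}\label{p:boch}
For a subsonic-sonic flow in a piecewise flat domain and $\eta\in C_c^\infty(\R^n)$, we have $\eta\nabla m\in L^2(\Omega)$ and
\begin{equation}\label{e:boch}
\int_\Omega\eta^2|\nabla m|^2\le-\int_\Omega\big((v\cdot\nabla)m\big)\cdot\nabla(\eta^2).
\end{equation}
If $n=2$, then $v$ is constant.
\end{proposition}

\begin{proof}
In a ball in $\Omega$ we have $v=\nabla\phi$ with $\phi$ Lipschitz. At a point of $\partial\Omega\setminus E$, even reflection of $\phi$ from a fluid half-ball gives a solution in the whole ball. Let $\delta$ be a difference quotient in a coordinate direction, and let $\chi\ge0$ be Lipschitz with compact support in the ball. Testing $\operatorname{div}\delta m=0$ with $\chi\,\delta\phi$ and using \eqref{e:mono} gives
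\[
\int\chi|\delta m|^2\le\int\chi\,\delta m\cdot\delta v=-\int\delta\phi\;\delta m\cdot\nabla\chi .
\]
Taking for $\chi$ a square shows that $m\in H^1_{\rm loc}$. We let the step tend to zero and sum over the directions, to get \eqref{e:boch} in the ball with $\chi$ in place of $\eta^2$. In the reflected case we take $\chi$ even. Then both integrands are even, and the inequality holds in the half-ball. It is linear in $\chi$, so by a partition of unity it holds in $\Omega$ whenever the support of $\chi$ avoids $E$.

Since $E$ has codimension at least two, there are cutoffs $0\le\xi_j\le1$ that vanish near $E$, with $\xi_j\to1$ almost everywhere and $\nabla\xi_j\to0$ in $L^2_{\rm loc}$. The choice $\chi=\xi_j^2\eta^2$ gives $\|\xi_j\eta\nabla m\|_2\le2q_*\|\nabla(\xi_j\eta)\|_2$. Hence
\[
\|\eta\nabla m\|_2\le2q_*\|\nabla\eta\|_2,
\]
and we may pass to the limit to obtain \eqref{e:boch}. For $n=2$, we can make $\|\nabla\eta\|_2$ arbitrarily small with $\eta=1$ on any given disk. So $m$ is constant, and by \eqref{e:mono} so is $v$.
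\end{proof}

We return to the setting of Definition \ref{d:set}.

\begin{proposition}\label{p:sonic}
If a protruding corner $P$ of a shock-free flow is not dividing, then $\limsup_{x\to P}q>q_*$.
\end{proposition}

\begin{proof}
Suppose not. We may assume $\psi>0$ near $P$.

First we show that $v_\lambda(x)=v(P+\lambda x)$ tends to zero locally in measure in the tangent wedge as $\lambda\to0$. We use the compactness argument of \cite{CDSW}. Any Young measure $\nu_x$ of a subsequence is supported in $\{q\le q_*\}$. By the div-curl lemma,
\[
\iint(m(v)-m(v'))\cdot(v-v')\,d\nu_x(v)\,d\nu_x(v')=0 .
\]
By \eqref{e:mono} $\nu_x$ is a point mass, so the subsequence converges in measure. The limit is a subsonic-sonic flow in the wedge, with a nonnegative stream function that vanishes on the boundary. By Proposition \ref{p:boch} this function is linear. As the wedge is wider than a half-plane, it is zero.

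Next we use a comparison in the spirit of \cite{E}. Choose a circular sector $S$ with vertex $0$, radius $1$, angle $\alpha\in(\pi,2\pi)$ and unit bisector $e$, such that $P+\lambda S\subset\Omega$ for small $\lambda$. Put $f(\lambda)=\psi(P+\lambda e)$. By Harnack's inequality for \eqref{e:psi}, $\psi(P+\lambda x)\ge c_1f(\lambda)$ on the middle half of the arc of $S$.

Fix nonzero Lipschitz data on $\partial S$, with values in $[0,1]$ and support in that middle half. Let $g_\lambda$ solve the rescaled equation \eqref{e:psi} in $S$ with these data. Then $\psi(P+\lambda x)\ge c_1f(\lambda)g_\lambda(x)$ in $S$. The coefficients tend to $1$ in measure. So $g_\lambda$ converges to a positive harmonic function $g$, in $H^1$ and, by interior H\"older estimates, locally uniformly. For small $\kappa$ we have $g(\kappa e)\ge c_2\kappa^{\pi/\alpha}$. Since $\pi/\alpha<1$, we can fix $\kappa$ with $c_1g(\kappa e)>2\kappa$. Then $f(\kappa\lambda)\ge2\kappa f(\lambda)$ for all small $\lambda$. Thus $f(\lambda)/\lambda$ is unbounded, although $\nabla\psi$ is bounded and $\psi(P)=0$.
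\end{proof}

\section{Local structure of the supersonic region}\label{s:local}

In this section we consider a shock-free flow in the set $\{\psi>0\}$. Parts (b) and (c) below are a form of the monotonicity law of \cite{NT} that needs no regularity of the sonic set. The proof of (b) is an integrated version of Lax's blow-up argument \cite{Lax}.

\begin{proposition}\label{p:NT}
In $\{\psi>0\}$ the following hold.
\begin{enumerate}
\item[(a)] Every characteristic, followed upward, has finite length and ends at a sonic point of $\Omega$.
\item[(b)] On supersonic horizontal segments, $r$ and $s$ are nonincreasing in $\phi$. Consequently $r_\psi\ge0\ge s_\psi$, and $W$ is nonincreasing in $\psi$ along verticals and along characteristics of both families. From a supersonic point, each of these curves can be followed down to $\psi=0$ within the supersonic region.
\item[(c)] $r$ is not constant on any supersonic horizontal segment.
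\end{enumerate}
\end{proposition}

\begin{proof}
(a) A characteristic starting at height $\psi_0>0$ stays in $\{q\ge q_*,\ \psi\ge\psi_0\}$, a compact subset of $\Omega$. It is Lipschitz in the parameter $\psi$, which is bounded. So it converges to a point, which must be sonic since otherwise the curve could be continued.

(b) Take a supersonic horizontal segment at height $\psi_0$. Let $\Lambda_a$ be the upward $r$-characteristic from its point $\phi=a$. Fix a Lebesgue point $a$ of $r_\phi(\cdot,\psi_0)$. Let $\psi_e$ be the height at which $\Lambda_a$ ends, and let $\psi_1<\psi_e$. For $b$ near $a$, the curves $\Lambda_b$ also reach the height $\psi_1$.

We integrate \eqref{e:width} between $\Lambda_a$ and $\Lambda_{a'}$, with $a'>a$. There is no flux through these curves, and $r$ is constant on each $\Lambda_b$. So the integral of $\beta^{-1/2}d\phi$ between them at height $\psi_1$ equals
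\[
\int_a^{a'}\Big(\beta^{-1/2}(b,\psi_0)-\tfrac14\,r_\phi(b,\psi_0)\int_{\psi_0}^{\psi_1}K'\beta^{-5/2}\big|_{\Lambda_b}\,d\psi\Big)\,db .
\]
This quantity is positive. Dividing by $a'-a$ and letting $a'\to a$ gives
\[
r_\phi(a,\psi_0)\int_{\psi_0}^{\psi_1}K'\beta^{-5/2}\big|_{\Lambda_a}\,d\psi\le4\beta^{-1/2}(a,\psi_0).
\]
Since $v$ is Lipschitz near the sonic endpoint, $\beta^2\le C(\psi_e-\psi)$ on $\Lambda_a$. So the integral diverges as $\psi_1\to\psi_e$, and $r_\phi(a,\psi_0)\le0$. By symmetry $s_\phi\le0$ as well.

By \eqref{e:riem}, the derivative of $W$ with respect to $\psi$ is $\beta(r_\phi+s_\phi)/2$ along verticals, $\beta s_\phi$ along $r$-characteristics, and $\beta r_\phi$ along $s$-characteristics. These are nonpositive almost everywhere. By continuity, $W$ is monotone along every such curve.

(c) Suppose $r$ is constant on a supersonic segment $I$ at height $\psi_0$. Let $X$ be a point on the upward $r$-characteristic from the right end of $I$. Follow the $s$-characteristic upward from $X$, and from each of its points follow the $r$-characteristic down to height $\psi_0$. The foot obtained in this way starts at the right end of $I$ and moves continuously to the left.

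While the foot is in $I$, both $r$ and $s$ are constant on the $s$-characteristic, so that curve cannot end. By (a) the foot therefore reaches the left end of $I$. In the quadrilateral swept out, $r$ is constant, so $\beta^{-1/2}(d\phi-\beta\,d\psi)$ is closed by \eqref{e:width}. This form vanishes on $r$-characteristics. Hence
\[
\int_I\beta^{-1/2}d\phi=2\beta(X)^{1/2}\Delta\psi ,
\]
where $\Delta\psi$ is the height gained along the $s$-characteristic. Now let $X$ tend to the sonic endpoint of its $r$-characteristic. Since $\Delta\psi$ is bounded, the right side tends to zero, a contradiction.
\end{proof}

\begin{proposition}\label{p:vert}
Along a vertical in $\{\psi>0,\ v\ne0\}$, followed upward, the supersonic points come first, then the sonic ones, then the subsonic ones. The first two parts may be empty, but the last is reached. On the sonic part $\theta$ is constant.
\end{proposition}

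\begin{proof}
By Proposition \ref{p:NT}(b), all points below a supersonic point are supersonic. The argument of part (a) shows that a subsonic point is reached. By \eqref{e:chap}, $|\theta_\psi|\le C|\sigma|$ locally, so $\theta$ is constant on sonic vertical segments. It remains to show that all points above a subsonic point are subsonic.

Let $(0,\psi_1)$ be subsonic, and let $(0,\psi_1+h)$ lie on the same vertical. Choose $\delta$ so that $[-\delta,\delta]\times[\psi_1,\psi_1+h]$ is a coordinate rectangle with subsonic bottom edge. It contains no supersonic point. So $f=-\sigma$ and $a=-K(\sigma)$ are nonnegative and Lipschitz there, and \eqref{e:chap} gives $f_{\psi\psi}+(af_\phi)_\phi=0$. Put
\[
g=\eps\,(e^{-\lambda y}-e^{-\lambda h}),\qquad y=\psi-\psi_1+h\phi^2/\delta^2 .
\]
For large $\lambda$ we have $g_{\psi\psi}+(ag_\phi)_\phi\ge0$. For small $\eps$ we have $g\le f$ on the bottom edge, and $g\le0$ on the other edges. Testing with $(g-f)_+$ shows that the $\psi$-derivative of this function vanishes. Thus $f\ge g$, and $f(0,\psi)>0$ for $\psi_1\le\psi<\psi_1+h$.
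\end{proof}

\section{Reflection of a fan from the sonic line}\label{s:refl}

For a smooth function $H(\theta,\sigma)$ and a Lipschitz solution of \eqref{e:chap},
\begin{equation}\label{e:ent}
d\,(H_\theta\,d\phi+H_\sigma\,d\psi)=(LH)\,\sigma_\phi\;d\phi\wedge d\psi,\qquad LH=H_{\sigma\sigma}-KH_{\theta\theta}.
\end{equation}
We construct functions $H$ with bounded $LH$ that become singular on the set of states
\[
V=\{\sigma\ge0:\ r=0\text{ or }s=0\}.
\]
This set consists of one characteristic of $L$ and its reflection from the sonic line. The essential point is that the two singularities, in (c) and (d) below, have the same sign.

\begin{proposition}\label{p:H}
There are smooth functions $H^\eps(\theta,\sigma)$ with the following properties, for all small $\eps>0$. The positive constants $c,C$ depend on the compact set, but not on $\eps$.
\begin{enumerate}
\item[(a)] $|LH^\eps|\le C$ on every compact set of states.
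\item[(b)] $|\nabla H^\eps|\le C$ on every compact set disjoint from $V$.
\item[(c)] $H^\eps_\theta\ge c/(\eps+|r|)-C$ on every compact set of supersonic states with $r\le0<s$.
\item[(d)] $\beta H^\eps_\theta+H^\eps_\sigma\ge-C$ on every compact set of supersonic states with $r<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Langer's transformation \cite[Chapter 11]{Olver}. Since $K$ has a simple zero, there is a smooth $\zeta(\sigma)$ with $\zeta(0)=0$, $\zeta'>0$ and $K=\zeta\zeta'^2$. For $\sigma>0$ we have $W=\frac23\zeta^{3/2}$. With $A=(\zeta')^{-1/2}$ and $T=A''/(A\zeta'^2)$, regarded as a function of $\zeta$,
\[
L(AG)=A\zeta'^2\,(G_{\zeta\zeta}-\zeta G_{\theta\theta}+TG).
\]
For $j\in C_c^\infty(\R)$ define
\[
k(\theta,\zeta)=\int_\R j(\Pi)\,dp,\qquad \Pi=\theta+\frac{p^3}3-\zeta p .
\]
Then $k_{\zeta\zeta}-\zeta k_{\theta\theta}=\int\partial_p\,(j'(\Pi))\,dp=0$. The function $D(\zeta)=-\int_0^1T(\zeta\tau^2)\,d\tau$ solves $2\zeta D'+D=-T$. So $H[j]=A\,(k_{\theta\theta}+Dk_\zeta)$ satisfies
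\begin{equation}\label{e:LH}
LH[j]=A\zeta'^2\,(D''+TD)\,k_\zeta,\qquad k_\zeta=-\int p\,j'(\Pi)\,dp .
\end{equation}

Let $j_0$ have compact support, be smooth away from $0$, and equal $\frac43x_+^{3/2}$ near $0$. Thus $j_0''=x_+^{-1/2}$ near $0$. Let $\mu_\eps\ge0$ be a mollifier supported in $[\eps,2\eps]$, and put $H^\eps=H[j_0*\mu_\eps]$. This is the convolution in $\theta$ of $H^0=H[j_0]$ with $\mu_\eps$. Since $j_0'$ is bounded, \eqref{e:LH} gives (a). From now on $k$ is formed with $j_0$.

The cubic $\Pi$ has critical points only for $\zeta\ge0$. They are $p=\sqrt\zeta$, with value $r$, and $p=-\sqrt\zeta$, with value $s$. Off $V$, zero is a regular value of $\Pi$, so $H^0$ is smooth there. This gives (b).

Let $\zeta>0$, and let $r<0$ be small. Near $p=\sqrt\zeta$ substitute $\Pi=r+x^2$. Up to a smooth term,
\[
k_{\theta\theta}=\int(r+x^2)_+^{-1/2}J(x^2,\zeta)\,dx=\int_0^\infty y^{-1/2}(y-r)^{-1/2}J(y-r,\zeta)\,dy .
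\]
Here $J(x^2,\zeta)$ is the even part of $dp/dx$ times a cutoff, so $J$ is smooth and $J(0,\zeta)>0$. Since $\int_0^\infty y^{-1/2}(y+|r|)^{-3/2}dy=2/|r|$, differentiation gives
\[
k_{\theta\theta\theta}=\frac{J(0,\zeta)}{|r|}+O\big(\big|\log|r|\big|\big).
\]
The same substitution shows that $k_{\zeta\theta}=-\int p\,j_0''(\Pi)\,dp=O(|\log|r||)$. Hence $H^0_\theta\ge c/|r|-C$ on the set in (c) and its small translates, wherever $r<0$. Convolution with $\mu_\eps$ shifts $r$ to the left by at most $2\eps$, which gives (c).

Now let $\zeta>0$, and let $|s|$ be small. Near $p=-\sqrt\zeta$ substitute $\Pi=s-x^2$. With another function $\tilde J$ of the same kind, and up to a smooth term,
\[
k_{\theta\theta}=\int(s-x^2)_+^{-1/2}\tilde J(x^2,\zeta)\,dx=\mathbf 1_{s>0}\int_{-1}^1\frac{\tilde J(sy^2,\zeta)}{\sqrt{1-y^2}}\,dy .
\]
The function $k_\zeta$ is Lipschitz here, because $k_{\zeta\theta}$ and $k_{\zeta\zeta}=\zeta k_{\theta\theta}$ are bounded. So $H^0=a(\sigma)\mathbf 1_{s>0}$ plus a Lipschitz function, with $a>0$ smooth. Since $s_\theta=1$ and $s_\sigma=\beta$, it follows that
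\[
\beta H^\eps_\theta+H^\eps_\sigma=2\beta a\,\mu_\eps(s)+O(1)
\]
near $s=0$. Together with (b) this gives (d).
\end{proof}

Let $P$ be a protruding corner that is not dividing. We work in the rectangle of Proposition \ref{p:div}. Consider a supersonic interval of the bottom edge that does not contain $P$. By continuity, $r$ and $s$ are nonincreasing on it. Their sum $2\theta$ is Lipschitz in $\phi$, because $\theta$ is the direction of the wall, the curvature is bounded, and $\phi$ grows at the rate $q>q_*$ per unit length. Hence on every such interval, with one constant $C$,
\begin{equation}\label{e:wall}
|r(\phi,0)-r(\phi',0)|+|s(\phi,0)-s(\phi',0)|\le C|\phi-\phi'| .
\end{equation}
In particular $W(\cdot,0)$ is Lipschitz on each half of the edge. Let $W_\pm$ be its limits as $\phi\to0\pm$. If $W_+>0$, then $r(\phi,0)$ and $s(\phi,0)$ have limits $r_+<s_+$ as $\phi\to0+$.

The next proposition says that no fan of $r$-characteristics leaves the corner.

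\begin{proposition}\label{p:fan}
If $W_+>0$, then the vertical $\phi=0$ of the rectangle contains supersonic points, and the infimum of $r$ over them is at most $r_+$.
\end{proposition}

\begin{proof}
Suppose not. Add a constant to $\theta$ so that $r_+=0$. Then there is $r_1\in(0,s_+)$ such that $r>r_1$ at all supersonic points of that vertical, if there are any.
\begin{enumerate}
\item \emph{A characteristic from the corner.} Start at a fluid point just above a wall point $(\phi,0)$, with $\phi>0$ small. There $r<r_1$, and $s$ is close to $s_+$. Follow the $s$-characteristic up and to the left. While $r\le r_1$, both $W$ and $\beta$ have positive lower bounds, so the curve stays in the rectangle. It cannot reach $\phi=0$ with $r\le r_1$. Hence it reaches a point with $r=r_1$ and $\phi>0$.

Let $\Lambda_1$ be the $r$-characteristic through that point. Followed downward it stays supersonic and moves to the left. It cannot meet $\phi=0$ at positive height. Nor can it land on the wall at $\phi>0$, where $r\le0$. So it tends to $P$. Followed upward it ends at a sonic point $Q_1$, where $\theta=r_1$.

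\item \emph{A characteristic from the wall.} Choose $\phi_0>0$ so small that $s\ge s_+/2$ on the wall for $0<\phi\le\phi_0$. Then $r_2:=r(\phi_0,0)<0$. Otherwise $r$ would vanish on that wall interval, hence on a short horizontal segment just above it, contrary to Proposition \ref{p:NT}(c).

Let $\Lambda_2$ be an $r$-characteristic from $(\phi_0,0)$. It exists by Peano's theorem, and $r=r_2$ on it by continuity. It ends at a sonic point $Q_2$, where $\theta=r_2$. Let $\phi_2$ be the value of $\phi$ there.

\item \emph{A closed contour.} The wall up to $\phi_0$, followed by $\Lambda_2$, is a graph $\psi=b(\phi)$ over $0<\phi\le\phi_2$. From each of its points we follow the vertical upward as long as $v\ne0$. By continuous dependence, this defines a solution of \eqref{e:chap} on a relatively open subset of $\{0<\phi\le\phi_2,\ \psi\ge b(\phi)\}$. It is locally Lipschitz for $\psi>0$.\footnote{We do not need that different points of this set represent different fluid points.}

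By Proposition \ref{p:vert}, the subsonic points of each vertical form a nonempty interval. A partition of unity therefore gives a smooth $t(\phi)>b(\phi)$ whose graph is subsonic. The curve $\Lambda_1$ runs between the two graphs. It cannot meet $\Lambda_2$, where $r$ is different, and there are no supersonic points above $Q_2$. So $Q_1$ has an abscissa $\phi_1\le\phi_2$. In fact $\phi_1<\phi_2$, because $\theta$ is constant on the sonic part of a vertical.

Let $R$ be the region whose boundary consists, counterclockwise, of
\begin{itemize}
\item the wall from $P$ to $(\phi_0,0)$;
\item $\Lambda_2$, upward to $Q_2$;
\item the path $\Sigma$ that goes vertically from $Q_2$ to the graph of $t$, along this graph to $\phi_1$, and vertically down to $Q_1$;
\item $\Lambda_1$, downward to $P$.
\end{itemize}
These curves have finite length, and the states on $R$ lie in a compact set.

We claim that $\sigma_\phi\in L^1(R)$. Only small heights matter. There $W$ has a positive lower bound: near $P$ by Proposition \ref{p:NT}(b), since the points lie below $\Lambda_1$, and elsewhere by continuity up to the wall. Hence $|\sigma_\phi|\le C(|r_\phi|+|s_\phi|)$. The claim follows because $r$ and $s$ are bounded and monotone on horizontal segments.

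\item \emph{The contradiction.} Let $\omega=H^\eps_\theta\,d\phi+H^\eps_\sigma\,d\psi$. We apply \eqref{e:ent} and Green's theorem on $R\cap\{\psi>\delta\}$ and let $\delta\to0$. By Proposition \ref{p:H}(a),
\begin{equation}\label{e:green}
\oint_{\partial R}\omega\le C,
\end{equation}
where from now on $c,C$ do not depend on $\eps$.

On $\Lambda_1$ we have $s\ge r=r_1>0$. By Proposition \ref{p:vert}, every state on $\Sigma$ is subsonic, or sonic with $\theta\in\{r_1,r_2\}$. So the states on $\Lambda_1\cup\Sigma$ lie in a compact set disjoint from $V$. By Proposition \ref{p:H}(b), these two curves contribute a bounded amount.

On $\Lambda_2$ we have $r=r_2<0$ and $\omega=(\beta H^\eps_\theta+H^\eps_\sigma)\,d\psi$, with $\psi$ increasing. We use Proposition \ref{p:H}(b) near $Q_2$ and (d) elsewhere. The contribution is at least $-C$.

On the wall $d\psi=0$, and $-C\phi\le r\le0$ by \eqref{e:wall}. By Proposition \ref{p:H}(c), the wall contributes at least
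\[
\int_0^{\phi_0}\frac{c\,d\phi}{\eps+C\phi}-C\ \ge\ c'\log\frac1\eps-C' .
\]
This contradicts \eqref{e:green} as $\eps\to0$.\qedhere
\end{enumerate}
\end{proof}

\section{Global consequences}\label{s:global}

\begin{theorem}\label{t:main}
Let the body be as in Definition \ref{d:set}. In a nonzero shock-free flow, every protruding corner is dividing. In particular, a body with three or more protruding corners has no nonzero shock-free flow.
\end{theorem}

\begin{proof}
Suppose a protruding corner $P$ is not dividing, and work in the rectangle of Proposition \ref{p:div}.

Assume first that the vertical $\phi=0$ contains a supersonic point. Then a horizontal segment through this point is supersonic. By Proposition \ref{p:NT}(b) so is the rectangle below it, with $W$ bounded below. On this rectangle $r$ and $s$ are nonincreasing in $\phi$. Their limits at $P$ along the wall therefore satisfy $r_-\ge r_+$ and $s_-\ge s_+$.

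The direction of the wall changes at $P$, so $r_-+s_-\ne r_++s_+$, and one of the two inequalities is strict. By the symmetry $(\phi,\theta)\mapsto(-\phi,-\theta)$ we may assume $r_->r_+$. At supersonic points with small $\phi<0$ we have $r(\phi,\psi)\ge r(\phi,0)\ge r_-$. By continuity $r\ge r_-$ at all supersonic points of $\phi=0$. This contradicts Proposition \ref{p:fan}.

So the vertical $\phi=0$ contains no supersonic point. Proposition \ref{p:fan} and its mirror image now give $W_+=W_-=0$. Since $W(\phi,\psi)\le W(\phi,0)$ for $\phi\ne0$, it follows that $\limsup_{x\to P}q\le q_*$. This contradicts Proposition \ref{p:sonic}.

The second claim follows from Proposition \ref{p:div}.
\end{proof}

For bodies with flat faces we need not count corners, and the subsonic result holds in all dimensions.

\begin{theorem}\label{t:poly}
Let $B\subset\R^n$, $n\ge2$, be a finite union of compact convex polytopes of any dimensions, with connected complement $\Omega$. Each of the following flows in $\Omega$ has constant velocity, and is zero if $B$ has interior points:
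\begin{enumerate}
\item[(a)] a subsonic-sonic flow; for $n\ge3$ we assume that it is uniformly subsonic outside some ball, or that $v-v_\infty\in L^2$ for some constant $v_\infty$;
\item[(b)] a shock-free flow, if $n=2$ and $B$ is a body as in Definition \ref{d:set}.
\end{enumerate}
\end{theorem}

\begin{proof}
A constant velocity is tangent to all faces, so it vanishes if $B$ has interior points.

(a) For $n=2$ this is Proposition \ref{p:boch}. Let $n\ge3$. If the flow is uniformly subsonic outside a ball, then each component of $v$ is a bounded solution there of the uniformly elliptic equation $\operatorname{div}(Dm(v)\nabla v_k)=0$. Such a solution tends to a constant at the rate $|x|^{2-n}$ \cite{SW}. So under either hypothesis
\[
R^{-2}\int_{R<|x|<2R}|v-v_\infty|^2\to0\qquad\text{as }R\to\infty .
\]
In \eqref{e:boch} take $\eta=1$ on $\{|x|\le R\}\supset B$, with $\eta=0$ for $|x|\ge2R$ and $|\nabla\eta|\le2/R$. Since $\operatorname{div}m=0$,
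\[
\int\big((v_\infty\cdot\nabla)m\big)\cdot\nabla(\eta^2)=-\int m\cdot\nabla\big(v_\infty\cdot\nabla(\eta^2)\big)=0 .
\]
We may thus replace $v$ by $v-v_\infty$ in \eqref{e:boch}. This gives $\|\eta\nabla m\|_2\le2\|\,|v-v_\infty|\nabla\eta\|_2\to0$. So $m$ and $v$ are constant.

(b) By (a) it suffices to exclude supersonic points. If there are any, then after a reflection there is a supersonic horizontal segment in $\{\psi>0\}$. Its verticals descend to $\psi=0$. Their feet depend continuously on $\phi$ and do not all coincide, so some foot is not a corner. Near that foot the line $\psi=0$ is supersonic, and $r$ and $s$ are nonincreasing on it.

If this line is a straight wall, then $r+s$ is constant on it, and hence so is $r$. If it lies in the fluid, then the mirror image of Proposition \ref{p:NT}(b), applied in $\{\psi<0\}$, shows that $r$ is also nondecreasing. In both cases $r$ is constant on a short horizontal segment just above the line. This contradicts Proposition \ref{p:NT}(c).
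\end{proof}

\begin{remark}
Theorem \ref{t:main} also applies to bodies with one or two protruding corners. For an airfoil with a sharp trailing edge, it says that a streamline $\psi=0$ is attached to the edge in every nonzero shock-free flow. This is the Kutta--Joukowsky condition. Finn and Gilbarg \cite{FG} expected it to follow from the flow being subsonic; we see that absence of shocks and vacuum is enough. By Theorem \ref{t:poly}(b), a flat plate inclined to a subsonic stream has no shock-free flow.
\end{remark}

\begin{remark}
Consider a steady Euler flow with a uniform nonzero subsonic incoming stream, past a body with three protruding corners. By Theorem \ref{t:main}, it must have vorticity, approach vacuum, or lose the regularity of Definition \ref{d:set}, as it does at a shock or a vortex sheet. This holds however small the Mach number at infinity is.
\end{remark}

\begin{remark}
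The bound on the curvature is used through \eqref{e:wall}, which makes the last integral in the proof of Proposition \ref{p:fan} diverge. We do not know whether Theorem \ref{t:main} holds for sides of class $C^{1,\alpha}$ with $\alpha<1$. We also do not treat flows with vacuum, continuous flows whose gradient is unbounded at interior points, or sonic and supersonic streams at infinity. In three dimensions the transonic case is not covered by our argument.
\end{remark}

\end{document}
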